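# Orlicz and symmetric norm regression by random halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Wang, Yang, Zhang and Zhong gave input-sparsity-time regression algorithms with approximation ratio $1+\varepsilon$ for Orlicz norms and $\sqrt d\,\operatorname{polylog}(n)\operatorname{mmc}(\ell)$ for symmetric norms. We give short, elementary proofs of both theorems. The algorithm repeatedly sets aside the rows of large Euclidean leverage and discards a random half of the rest. Its analysis applies Hoeffding's inequality to level sets. The second theorem follows from the first by one explicit choice of Orlicz function, which also removes the factor $\sqrt d$.

## 1. Results and prior work

Throughout, $n\ge2$ and $L=1+\lfloor\log_2 n\rfloor$, so $\sum_{i\le n}1/i\le L$.

For $C\ge1$, call $G:\mathbb R\to\mathbb R_{\ge0}$ **$C$-admissible** if it is even, convex and strictly increasing on $[0,\infty)$, with $G(0)=0$ and
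$$G(t)\le C(t/s)^2\,G(s)\qquad(0<s\le t).$$
This is Assumption 1 of [1]. Convexity gives $G(\lambda t)\le\lambda G(t)$ for $0\le\lambda\le1$. The Orlicz norm is
$$\|y\|_G=\inf\Big\{\alpha>0:\sum_iG(y_i/\alpha)\le1\Big\}.$$

A norm $\|\cdot\|_\ell$ on $\mathbb R^n$ is **symmetric** if it is invariant under permutations and sign changes of the coordinates. Regard $\mathbb R^k$ as a subspace of $\mathbb R^n$ by padding with zeros. Let $M_k$ be the median of $\|u\|_\ell$ for $u$ uniform on $\mathbb S^{k-1}$. Following [2], put
$$\operatorname{mmc}(\ell)=\max_{k\le n}\ \max_{u\in\mathbb S^{k-1}}\frac{\|u\|_\ell}{M_k}\ \ge 1 .$$

The input is $A\in\mathbb R^{n\times d}$ and $b\in\mathbb R^n$. We count real arithmetic operations and evaluations of $G$. The constants $C$ and $G^{-1}(1)$ are known.

**Theorem 1.** Let $G$ be $C$-admissible and $0<\varepsilon\le1$. In time
$$O\big((n+\operatorname{nnz}A)\log^3n\big)+\operatorname{poly}(Cd\log n/\varepsilon)$$
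one can find $\hat x$ such that, with probability at least $0.9$,
$$\|A\hat x-b\|_G\le(1+\varepsilon)\min_x\|Ax-b\|_G .$$

**Theorem 2.** Let $\|\cdot\|_\ell$ be any symmetric norm. In time $O((n+\operatorname{nnz}A)\log^3n)+\operatorname{poly}(d\log n)$ one can find $\hat x$ such that, with probability at least $0.9$,
$$\|A\hat x-b\|_\ell\le O\big(\operatorname{mmc}(\ell)\log^2n\big)\min_x\|Ax-b\|_\ell .$$
As in [1], the algorithm needs only the norms of the $0/1$ vectors with $1,2,4,\dots$ ones.

Under the usual convention $\operatorname{nnz}A\ge n$, which covers the cost of reading $b$, the running times are $\tilde O(\operatorname{nnz}A+\operatorname{poly}(d/\varepsilon))$ and $\tilde O(\operatorname{nnz}A+\operatorname{poly}(d))$. So these statements contain both main theorems of [1] at full strength.

### Previous proofs

Andoni et al. [3] obtained ratio $d\operatorname{polylog}n$ for Orlicz norms. Song et al. [1] proved Theorem 1, up to the unspecified logarithmic and polynomial factors in the running time. They proved Theorem 2 with ratio $O(\sqrt d\operatorname{mmc}(\ell)\log^{11/2}n)$, the best previous bound I know. Both of their proofs rest on a multilevel oblivious embedding of symmetric norms into $\ell_2$. Their Theorem 1 also needs well-conditioned Orlicz bases, a bound on Orlicz leverage scores, importance sampling and a net argument.

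Two later approaches give much smaller samples.

- Musco, Musco, Woodruff and Yasuda [4] obtain Orlicz embeddings with $d^2\operatorname{poly}(\log n/\varepsilon)$ rows. They use hashing, Lewis weights, sensitivity sampling and nets.
- Jambulapati, Lee, Liu and Sidford [5] sparsify sums of such losses, on a given range of scales, to $\tilde O(d/\varepsilon^2)$ terms. They use multiscale weights and chaining.

### What is new

The contribution is the proof. It needs no auxiliary subspace embedding, norm-dependent basis, importance weights, net or chaining. The sample depends on $G$ only through $C$. We also reverse the order of [1]: the symmetric case becomes a short corollary of the Orlicz case, with a ratio independent of $d$. Section 5, which is not needed for either theorem, shows that the same sampling procedure preserves all symmetric norms of small $\operatorname{mmc}$ within $1\pm\varepsilon$.

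We do not match the sample sizes of [4, 5]. Our algorithm is not oblivious, which neither theorem requires.

Several ideas are borrowed.

- Clarkson and Woodruff [6] control $M$-estimators by Euclidean leverage scores and sample recursively.
- Halving by random signs appears in Talagrand [7]. Keeping heavy rows while roughly halving the rest appears in Clarkson, Wang and Woodruff [8].
- Counting level sets is the Vapnik–Chervonenkis method, familiar from coresets [9].
- The passage from sums to Orlicz norms in Section 3 is from [1].
- Flat vectors are compared with medians in [2]. Kesselheim, Molinaro and Singla [10] approximate symmetric norms through Orlicz norms, for a different purpose.

We invoke no result from these papers. Besides standard convex minimization, Theorems 1 and 2 use three classical facts.

* **(F1)** For $k$ independent uniform signs, $\Pr\big[|\sum_j\sigma_j|>\sqrt{mk}\big]\le2e^{-m/2}$ (Hoeffding).
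* **(F2)** $N$ hyperplanes cut $\mathbb R^D$ into at most $\sum_{k\le D}\binom Nk\le(N+1)^D$ open regions [11, §6.1].
* **(F3)** For $u$ uniform on $\mathbb S^{k-1}$ and $t\ge 0$, $\Pr[|u_1|>t]\le2e^{-kt^2/2}$ [12].

## 2. One sample for all admissible functions

Fix $B\in\mathbb R^{n\times D}$, with rows $B_i$ and column space $V$.

**Proposition 3.** Let $C\ge1$ and $0<\varepsilon\le1$. In time $O((n+\operatorname{nnz}B)\log^3n)+\operatorname{poly}(CD\log n/\varepsilon)$ one can compute integer weights $0\le w_i\le128n$ with the following property. With probability at least $0.9$, only $\operatorname{poly}(CD\log n/\varepsilon)$ weights are nonzero, and
$$\Big|\sum_iw_iG(y_i)-\sum_iG(y_i)\Big|\le\varepsilon\sum_iG(y_i)\tag{1}$$
for all $y\in V$ and all $C$-admissible $G$.

Let $I\subseteq[n]$ and $\theta,\delta\in(0,1)$. Write $y_I$ for the restriction of $y$ to $I$. Call $i\in I$ **heavy in $I$** if $|y_i|>\theta\|y_I\|_2$ for some $y\in V$.

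**Lemma 4 (halving).** Suppose no index of $J\subseteq I$ is heavy in $I$. Let $(\sigma_j)_{j\in J}$ be independent uniform signs, and put $m=2\ln\big(2(2n+1)^D/\delta\big)$. With probability at least $1-\delta$, for all $y\in V$ and all $C$-admissible $G$,
$$\Big|\sum_{j\in J}\sigma_jG(y_j)\Big|\le\sqrt{mC\theta}\ \sum_{i\in I}G(y_i).$$

*Proof.* Consider the level sets $T=\{j\in J:|(Bx)_j|>t\}$, where $x\in\mathbb R^D$ and $t\ge0$. By increasing $t$ slightly and rescaling $x$, we may assume that $t=1$ and that $x$ lies on none of the hyperplanes $\langle B_j,x\rangle=\pm1$. The region containing $x$ then determines $T$, so by (F2) there are at most $(2n+1)^D$ level sets. By (F1) and a union bound, with probability at least $1-\delta$ they all satisfy
$$\Big|\sum_{j\in T}\sigma_j\Big|\le\sqrt{m|T|}.$$

Assume this, and take any $y$ and $G$. Put $F=\sum_{i\in I}G(y_i)$ and $r=\|y_I\|_2$. We may assume $r>0$. For $j\in J$, convexity and the growth condition give
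$$G(y_j)\le G(\theta r)\le\theta G(r)=\theta\sum_{i\in I}\frac{y_i^2}{r^2}\,G(r)\le C\theta F .$$
Each $T_s=\{j\in J:G(y_j)>s\}$ is a level set, and $\int_0^\infty|T_s|\,ds\le F$. By Cauchy–Schwarz,
$$\Big|\sum_{j\in J}\sigma_jG(y_j)\Big|=\Big|\int_0^{C\theta F}\sum_{j\in T_s}\sigma_j\,ds\Big|\le\int_0^{C\theta F}\sqrt{m|T_s|}\,ds\le\sqrt{m\cdot C\theta F\cdot F}.\qquad\square$$

The heavy indices are the rows of $B_I$ with leverage score above $\theta^2$, so standard fast leverage score estimation finds them. To stay self-contained we give a direct method, modelled on CountSketch [13].

**Lemma 5 (finding the heavy rows).** Put $p=\lceil4\ln(n^2/\delta)\rceil$ and $q=\lceil16pD/\theta^2\rceil$. In time $O(pL(n+\operatorname{nnz}B+qD^2))$ one can find $H\subseteq I$ with $|H|\le q$ that, with probability at least $1-\delta$, contains every index heavy in $I$.

*Proof.* Start with $H=I$. While $|H|>q$, split $H$ into $q$ blocks of size at most $2|H|/q$, and run the following trial $p$ times independently.

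> Sum the rows of each block with fresh random signs, obtaining a $q\times D$ matrix. Compute an orthonormal basis $U$ of its column space. Mark block $a$ if row $U_a$ has Euclidean norm greater than $\theta/2$.

Then replace $H$ by the union of the blocks marked at least once.

Since $\sum_a\|U_a\|_2^2\le D$, at most $4pD/\theta^2\le q/4$ blocks are kept. So each stage at least halves $H$, and there are at most $L$ stages. This gives the time bound.

Let $i\in H$ be heavy in $I$, with witness $y$, and let $a$ be its block. In one trial, the vector $z$ of signed block sums of $y$ lies in the column space of $U$. Whatever the other signs are, one choice of the sign of $i$ gives $|z_a|\ge|y_i|$. Also $\mathbb E\|z\|_2^2\le\|y_I\|_2^2$, so $\|z\|_2\le2\|y_I\|_2$ with probability at least $3/4$. Both events hold with probability at least $1/4$, and then
$$\|U_a\|_2\|z\|_2\ge|z_a|>\theta\|y_I\|_2\ge\tfrac\theta2\|z\|_2 ,$$
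so block $a$ is marked. The probability of ever losing a heavy index is therefore at most $nL(3/4)^p\le\delta$. $\square$

*Proof of Proposition 3.* Set
$$R=L+6,\qquad\delta=\frac1{40R},\qquad\eta=\frac\varepsilon{2R},\qquad\theta=\frac{\eta^2}{mC},$$
with $m$ as in Lemma 4. Start with $I=[n]$ and all $w_i=1$. Repeat $R$ times:

1. Compute $H\subseteq I$ by Lemma 5, and put $J=I\setminus H$.
2. For each $j\in J$, draw a fresh sign $\sigma_j$ and replace $w_j$ by $(1+\sigma_j)w_j$.
3. Replace $I$ by $\{j\in J:\sigma_j=1\}$.

An index stays in $I$ through all rounds with probability at most $2^{-R}$. So, except with probability $2R\delta+n2^{-R}<0.1$, both lemmas succeed in every round and $I$ ends empty. Assume this.

At the start of a round, all indices of $I$ have the same weight $v$. By Lemma 4, the round changes $\sum_iw_iG(y_i)$ by at most
$$\eta\, v\sum_{i\in I}G(y_i)\le\eta\sum_{i=1}^nw_iG(y_i).$$
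Since $(1-\eta)^R\ge1-\varepsilon$ and $(1+\eta)^R\le1+\varepsilon$, inequality (1) follows.

The final weights are supported on the $R$ sets $H$, so at most $Rq=O(C^2D^3\varepsilon^{-4}\log^8n)$ are nonzero. Each is at most $2^R\le128n$. The time is that of $R$ calls to Lemma 5. $\square$

## 3. Orlicz norms: proof of Theorem 1

Apply Proposition 3 to $B=[A\ \ b]$ with accuracy $\varepsilon'=\varepsilon/5$, and abort if the sample is too large. Define
$$N(y)=\inf\Big\{\alpha>0:\sum_iw_iG(y_i/\alpha)\le1\Big\}.$$
This is the gauge of a symmetric convex neighbourhood of $0$, hence a seminorm.

Let $y\in V$ with $\|y\|_G=1$. By (1), $\sum_iw_iG(y_i)\in[1-\varepsilon',1+\varepsilon']$. By convexity, $\sum_iw_iG(y_i/\alpha)$ is at most $1$ for $\alpha=1+\varepsilon'$, and exceeds $1$ for $\alpha<1-\varepsilon'$. Homogeneity now gives
$$(1-\varepsilon')\|y\|_G\le N(y)\le(1+\varepsilon')\|y\|_G\qquad(y\in V).$$
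Return a $(1+\varepsilon')$-approximate minimizer of $N(Ax-b)$. Its approximation ratio is at most $(1+\varepsilon')^2/(1-\varepsilon')\le1+\varepsilon$.

As in [1], this last step is a convex program on $\operatorname{poly}(Cd\log n/\varepsilon)$ rows. It is also well conditioned. With $Z=\operatorname{supp}w$,
$$\|y_Z\|_\infty\le G^{-1}(1)\,N(y)\le128n^2\,\|y_Z\|_\infty .$$
So least squares on $Z$ gives a $\operatorname{poly}(n)$-approximate starting point. In orthonormal coordinates for the column space of $A_Z$, the ellipsoid method [14] then needs $\operatorname{poly}(d,\log(n/\varepsilon))$ evaluations of $N$, each done by bisection. $\square$

## 4. Symmetric norms: proof of Theorem 2

Let $\varphi(k)$ be the norm of a $0/1$ vector with $k$ ones. Let $y_1^*\ge\dots\ge y_n^*$ be the sorted absolute values of $y$. By convexity and sign invariance, a symmetric norm is monotone in the absolute values of the coordinates. Hence
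$$\max_{i\le n}\varphi(i)y_i^*\ \le\ \|y\|_\ell\ \le\ L\max_{k=1,2,4,\ldots\le n}\varphi(k)y_k^*.\tag{2}$$
For the upper bound, split $y^*$ into the $L$ blocks of positions $[k,2k)\cap[n]$ and use the triangle inequality.

Let $h$ be the Huber function: $h(t)=t^2$ for $|t|\le1$, and $h(t)=2|t|-1$ otherwise. It is $1$-admissible, and $h(t)\le\min(t^2,2|t|)$.

**Lemma 6.** Let $\mu\ge\operatorname{mmc}(\ell)$ and $K=\mu\sqrt{2\ln(8n)}$. For all $i,k\in[n]$ and $\lambda>0$,
$$h\Big(\lambda\frac{\varphi(k)}{\varphi(i)}\Big)\le\frac ki\,\max(4\lambda,K^2\lambda^2).$$

*Proof.* If $k\ge i$, the triangle inequality gives $\varphi(k)\le\lceil k/i\rceil\varphi(i)\le(2k/i)\varphi(i)$. Now use $h(t)\le2|t|$.

If $k<i$, let $u$ be uniform on $\mathbb S^{i-1}$ and put $\tau=\sqrt{2\ln(8n)/i}$. By (F3), $\|u\|_\infty\le\tau$ with probability at least $3/4$, so $M_i\le\tau\varphi(i)$. The vector with $k$ entries equal to $1/\sqrt k$ lies in $\mathbb S^{i-1}$. Therefore
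$$\varphi(k)/\sqrt k\le\mu M_i\le K\varphi(i)/\sqrt i .$$
Now use $h(t)\le t^2$. $\square$

*Proof of Theorem 2.* Define
$$G(t)=\max_{k=1,2,4,\ldots\le n}\frac{h(\varphi(k)t)}k .$$
A finite maximum of $1$-admissible functions is $1$-admissible, and $G$ can be evaluated in $O(L)$ operations. Take $\mu=\operatorname{mmc}(\ell)$ in Lemma 6, and put
$$\Lambda=\max(4L,K\sqrt L)=O(\operatorname{mmc}(\ell)\log n).$$
We claim that
$$\|y\|_\ell/L\ \le\ \|y\|_G\ \le\ \Lambda\|y\|_\ell\qquad(y\in\mathbb R^n).\tag{3}$$

Suppose $\|y\|_G=1$. For each power of two $k\le n$, we have $h(\varphi(k)y_k^*)\le kG(y_k^*)\le1$. So $\varphi(k)y_k^*\le1$, and (2) gives $\|y\|_\ell\le L$.

Suppose $\|y\|_\ell=1$. Then $y_i^*\le1/\varphi(i)$ by (2). Lemma 6 with $\lambda=1/\Lambda$ gives $G(y_i^*/\Lambda)\le1/(Li)$. These terms sum to at most $1$, so $\|y\|_G\le\Lambda$. This proves (3).

Run Theorem 1 for this $G$ with $C=\varepsilon=1$. The value it needs is $G^{-1}(1)=\min_k\frac{k+1}{2\varphi(k)}$, over the same $k$. By (3), the output has approximation ratio at most
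$$2L\Lambda=O(\operatorname{mmc}(\ell)\log^2n)$$
for $\|\cdot\|_\ell$. The running time does not depend on $\operatorname{mmc}(\ell)$. $\square$

This completes the proofs of both main theorems.

## 5. A further consequence: accuracy $1\pm\varepsilon$ for symmetric norms

Song et al. [1] ask whether ratio $1+\varepsilon$ is possible for general symmetric norms. Proposition 3 gives the required row reduction when $\operatorname{mmc}(\ell)$ is small.

For nonnegative integer weights $w$, define $y^w\in\mathbb R^n$ as follows. List each $|y_i|$ exactly $w_i$ times, append $n$ zeros, and keep the $n$ largest entries in decreasing order.

**Theorem 7.** Let $\mu\ge1$ and $0<\varepsilon\le1$. Put $K=\mu\sqrt{2\ln(8n)}$ and $\gamma=\varepsilon/(2L)$. Suppose $w$ satisfies the conclusion of Proposition 3 with $C=2/\gamma$ and accuracy $\varepsilon'=\gamma^2/(3K^2L)$. Then $w$ has $\operatorname{poly}(\mu D\log n/\varepsilon)$ nonzero entries, and
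$$(1-\varepsilon)\|y\|_\ell\le\|y^w\|_\ell\le(1+\varepsilon)\|y\|_\ell$$
for every $y\in V$ and every symmetric norm with $\operatorname{mmc}(\ell)\le\mu$.

*Proof.* Write $S_k(y)=y_1^*+\dots+y_k^*$. We use Ky Fan's dominance theorem [15, Ch. IV]: if $S_k(u)\le S_k(v)$ for all $k$, then $\|u\|_\ell\le\|v\|_\ell$. With $f_t(s)=\max(|s|-t,0)$, we have
$$S_k(y)=\min_{t\ge0}\Big(kt+\sum_if_t(y_i)\Big),\qquad S_k(y^w)=\min_{t\ge0}\Big(kt+\sum_iw_if_t(y_i)\Big).\tag{4}$$
Each minimum is attained when $t$ is the $k$th largest entry.

Let $y\in V$ with $\|y\|_\ell=1$. Fix $k\le n$, and put $a=\varphi(k)$ and $P(s)=h(as)/a$. Since $K^2\ge4$, inequality (2) and Lemma 6 with $\lambda=1$ give
$$\sum_iP(y_i)\le K^2Lk/a .$$

Let $t\ge\gamma/a$. Since $h(u)\ge\gamma u$ for $u\ge\gamma$, we have $f_t\le P/\gamma$. So both $P$ and $P+f_t$ are $(2/\gamma)$-admissible. Applying (1) to each and subtracting,
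$$\Big|\sum_i(w_i-1)f_t(y_i)\Big|\le\frac{3\varepsilon'}\gamma\sum_iP(y_i)\le\frac{\gamma k}a .$$
Restricting either minimum in (4) to $t\ge\gamma/a$ raises it by at most $\gamma k/a$. Hence
$$|S_k(y^w)-S_k(y)|\le\frac{2\gamma k}{\varphi(k)}\le S_k(z),\qquad\text{where }z_i=\frac{2\gamma}{\varphi(i)} .$$
The vector $z$ is nonincreasing, and $\|z\|_\ell\le2\gamma L=\varepsilon$ by (2). Dominance gives
$$\|y^w\|_\ell\le\|y^*+z\|_\ell\le1+\varepsilon,\qquad 1\le\|y^w+z\|_\ell\le\|y^w\|_\ell+\varepsilon.\qquad\square$$

The map $y\mapsto\|y^w\|_\ell$ is a seminorm, being the maximum of $\|\cdot\|_\ell$ over all choices of $n$ entries from the list. It lies between $\varphi(1)\|y_Z\|_\infty$ and $n\varphi(1)\|y_Z\|_\infty$, so it can be minimized as in Section 3.

This gives $(1+\varepsilon)$-approximate regression in time $\tilde O(\operatorname{nnz}A+\operatorname{poly}(\mu d/\varepsilon))$, plus $\operatorname{poly}(d,\log(n/\varepsilon))$ evaluations of the norm. Each evaluation is on a vector given by $\operatorname{poly}(\mu d\log n/\varepsilon)$ values with multiplicities. For top-$k$ norms, and for sums or maxima of multiples of $\ell_1$ and $\ell_2$, these evaluations fit within the same time bound. For a black-box norm their cost must be added.
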